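# Singular power LCM matrices exist for every positive rational exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattila, Haukkanen and Mäntysalo found an odd gcd-closed set with singular LCM matrix, and obtained singular power LCM matrices for real exponents that cannot be prescribed. We show that every positive rational exponent occurs, on sets built from any three prescribed primes. Two primes never suffice. This proves Hong's 2002 conjecture on power LCM matrices and his conjecture that there are infinitely many even primitive singular numbers. For an integer exponent $e$ we also construct singular sets of size polynomial in $e$. Finally, we determine which semilattices admit arbitrarily large singular exponents.

## 1. Introduction

Let $S$ be a finite gcd-closed set of positive integers, and let $[S]_\alpha=(\operatorname{lcm}(s,t)^\alpha)_{s,t\in S}$. With $\mu_S$ the Möbius function of $(S,\mid)$, put
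$$\Psi_{S,\alpha}(n)=\sum_{s\in S,\ s\mid n}\mu_S(s,n)s^{-\alpha}\qquad(n\in S).$$
Möbius inversion gives the standard factorization $[S]_\alpha=M\operatorname{diag}(\Psi_{S,\alpha})M^T$, where $M_{s,t}=s^\alpha\mathbf 1_{t\mid s}$ is triangular and invertible. Hence

> the nullity of $[S]_\alpha$ is the number of $n\in S$ with $\Psi_{S,\alpha}(n)=0$.

Call $n$ an *$\alpha$-singular number* if $\Psi_{S,\alpha}(n)=0$ for some gcd-closed $S$ with maximum $n$. Call it *primitive* if no proper divisor is $\alpha$-singular. For $\alpha=1$ these are Hong's notions.

### Previous results

**Exponent 1.** Bourque and Ligh [1] conjectured that $[S]_1$ is always nonsingular. Haukkanen, Wang and Sillanpää [5] disproved this, and Hong [6] showed that the least counterexample has 8 elements. Mattila, Haukkanen and Mäntysalo [8] found a counterexample consisting of odd numbers and deduced that an odd primitive singular number exists. They later classified the 9-element structures [9]. Hong conjectured that there are infinitely many even primitive singular numbers (see [8, §4]).

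**Integer exponents.** In 2002 Hong conjectured the following (see [2]). For every integer $e\ge1$ there is $k(e)$ such that $[S]_e$ is nonsingular whenever $|S|\le k(e)$, while singular examples exist in every larger size. We have $k(1)=7$. For $e\geq2$, Cao [2] proved nonsingularity when $|S|\le 8$. Hong [7] proved nonsingularity when every element has at most two distinct prime factors. I know of no singular example in the literature for any integer $e\ge2$.

**Real exponents.** For a finite meet semilattice $L$, let $E(L)$ be the set of $\alpha>0$ such that $[S]_\alpha$ is singular for some gcd-closed $S\cong L$. By [8, Theorem 5.2], $E(L)$ is empty exactly when the Hasse diagram of $L$ is a tree. The exponents there come from the intermediate value theorem and cannot be prescribed.

### New results

**Theorem A.** *Let $\alpha>0$ be rational and let $a,b,c>1$ be pairwise coprime integers. There is a finite gcd-closed set $S\subset\{a^ib^jc^k:i,j,k\ge0\}$ such that $[S]_\alpha$ is singular.*

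**Corollary B.**

1. *For every rational $\alpha>0$ and any three distinct primes, some primitive $\alpha$-singular number has exactly these prime divisors. In particular, there are infinitely many even and infinitely many odd primitive $\alpha$-singular numbers.*
2. *In Theorem A, a single set $S$ can be chosen to give arbitrarily large nullity at each of finitely many prescribed positive rational exponents.*

Three primes cannot be replaced by two (Lemma 6). Nor can Theorem A hold for all real $\alpha>0$, since each $S$ is singular for only finitely many real exponents.

**Theorem C.** *For every integer $q\ge1$ there is a constant $C_q$ with the following property. For all integers $e\ge1$ and $m\ge C_qe^{30}$, there is a gcd-closed set $S$ of $m$ integers, all coprime to $q$, such that $[S]_e$ is singular.*

Thus Hong's conjecture holds with $k(e)=O(e^{30})$, even for odd sets. I have not optimized the exponent 30.

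For $x\in L$ let $Z_x=\{z\le x:\mu_L(z,x)\ne0\}$. Call $L$ *mixed* if some $Z_x$ has two minimal elements at which $\mu_L(\cdot,x)$ has opposite signs. Put $M(L)=\max_x\sum_{z\le x}|\mu_L(z,x)|$.

**Theorem D.** *If $L$ is not mixed, then $E(L)\subset(0,\log_2M(L))$. If $L$ is mixed, then $E(L)$ is dense in $(0,\infty)$, even if only sets of odd squarefree integers are allowed.*

Together with [8], this gives a trichotomy: $E(L)$ is empty for trees, dense for mixed $L$, and nonempty but bounded otherwise.

### Credits and tools

Proposition 5 is related to the Erdős–Lewin problem on $d$-complete sequences [4]. Its proof works with monomials of a fixed degree, applies van der Waerden's theorem to bounded carries, lengthens the resulting progression, and corrects residues with boundary monomials. I recall this strategy from a solution of that problem (Erdős Problem 123) announced in 2026, for which I cannot give a precise reference. I claim no novelty for the strategy and prove everything needed. As I recall it, [9, §6] obtains arbitrarily large real singular exponents from one particular lattice, and I claim no novelty for that special case of Theorem D.

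We use van der Waerden's theorem, the density of irrational rotations, the prime number theorem, and the local form of Waring's problem due to Hardy and Littlewood (see [3, Chapter 5]):

**(W)** *Modulo any prime power, every integer is a sum of $4e$ $e$-th powers.*

## 2. An inclusion–exclusion reformulation

For a finite set $A$ of positive integers, define
$$K_\alpha(A)=\sum_{B\subseteq A}(-1)^{|B|}\operatorname{lcm}(B)^\alpha,\qquad \mathcal L(A)=\{\operatorname{lcm}(B):B\subseteq A\},$$
where $\operatorname{lcm}(\emptyset)=1$. Thus $K_\alpha(\emptyset)=1$ and $K_\alpha(\{t\})=1-t^\alpha$. In particular, $K_\alpha(\{1\})=0$.

For $\alpha<-1$, let $\mathbf n$ be a random positive integer with $\Pr(\mathbf n=m)=m^\alpha/\zeta(-\alpha)$. Its prime exponents are independent, and $\Pr(m\mid\mathbf n)=m^\alpha$. Therefore
$$K_\alpha(A)=\Pr(\text{no element of $A$ divides }\mathbf n).\tag{1}$$
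An identity between finite sums $\sum c_mm^\alpha$ that holds for $\alpha<-1$ holds for all real $\alpha$. We use (1) to prove such identities. For example, $K_\alpha(A)$ depends only on the set of multiples of elements of $A$.

**Lemma 1.**

(a) *If $S$ is gcd-closed, $n\in S$, and $A_n=\{n/s:s\in S,\ s\mid n,\ s\neq n\}$, then $n^\alpha\Psi_{S,\alpha}(n)=K_\alpha(A_n)$.*

(b) *Suppose $1\notin A$ and $K_\alpha(A)=0$. Put $n=\operatorname{lcm}(A)$. Then $S=\{n/m:m\in\mathcal L(A)\}$ is gcd-closed, contains $1$ and $n$, and satisfies $\Psi_{S,\alpha}(n)=0$.*

*Proof.* (a) The set $U=\{s\in S:s\mid n,\ (n/s)\mid\mathbf n\}$ contains $n$, is gcd-closed, and is upward closed among the divisors of $n$ in $S$. So it is an interval of $S$ with top element $n$. Hence $\sum_{s\in U}\mu_S(s,n)$ is $1$ if $U=\{n\}$ and $0$ otherwise. Take expectations and use (1).

(b) We have $\gcd(n/m,n/m')=n/\operatorname{lcm}(m,m')$. The set $A_n=\mathcal L(A)\setminus\{1\}$ has the same multiples as $A$, so (a) applies. ∎

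Let $1<a<b<c$ be pairwise coprime and let $e\ge1$ be an integer. Write
$$x=a^e,\quad y=b^e,\quad z=c^e,\quad \kappa=(1-x)(1-y)(1-z),$$
$$W_N=\{x^iy^jz^k:i+j+k=N\},\qquad B_N=\sum_{i+j+k<N}x^iy^jz^k,$$
with $i,j,k\ge0$. Distinct exponent triples give distinct integers. The numbers $s_n=z^{-n}\sum_{w\in W_n}w$ increase to $(1-x/z)^{-1}(1-y/z)^{-1}\le z^2$. Since $B_N/z^N=\sum_{j=1}^Nz^{-j}s_{N-j}$,
$$B_N\le z^{N+2},\quad\text{and $B_N/z^N$ tends to a positive limit.}\tag{2}$$

Let $\mathbf v$ be the triple of largest exponents $(i,j,k)$ such that $a^i,b^j,c^k$ divide $\mathbf n$. Then
$$\Pr(\mathbf v=(i,j,k))=(1-a^\alpha)(1-b^\alpha)(1-c^\alpha)(a^ib^jc^k)^\alpha,\tag{3}$$
and $\mathbf v$ is independent of the part of $\mathbf n$ coprime to $abc$.

**Lemma 2 (linear combinations).** *Let $N\ge1$. For each $w\in W_N$, let $A_w$ be a finite set of positive integers coprime to $abc$. Put*
$$A=\{a^ib^jc^k:i+j+k=N+1\}\ \cup\bigcup_{w\in W_N}w^{1/e}A_w .$$
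*Then $1\notin A$, and*
$$K_e(A)=\kappa\Big(B_N+\sum_{w\in W_N}wK_e(A_w)\Big).$$

*Proof.* Condition on $\mathbf v=(i,j,k)$ in (1). The conditional probability is $1$ if $i+j+k<N$ and $0$ if $i+j+k>N$. If $i+j+k=N$, it is $K_\alpha(A_w)$ with $w=x^iy^jz^k$. Apply (3), and then set $\alpha=e$. ∎

## 3. Two additive lemmas

**Lemma 3.** *Let $1<U<V$ be coprime integers and let $m\ge0$. Every integer $h$ can be written as $\sum_{i=0}^mh_iU^iV^{m-i}$ with integers $|h_i|\le V^2+|h|/V^m$.*

*Proof.* Choose $h_m,\dots,h_1\in[0,V)$ successively so that the remainder is divisible by $V,V^2,\dots,V^m$. These terms have sum at most $V^{m+1}U/(V-U)\le V^{m+2}$. The final remainder is $h_0V^m$, and the bound on $h_0$ follows. ∎

For $N>d\ge1$, put
$$C_{N,d}=\{x^{N-i}z^i,\ y^{N-i}x^i,\ y^{N-i}z^i:1\le i\le d\}\subset W_N.$$
Each of these $3d$ numbers is at most $y^Nz^d$, and has $y$-exponent either $0$ or at least $N-d$.

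**Lemma 4.** *The subset sums of $C_{N,d}$ cover all residues modulo $d$.*

*Proof.* A prime divides at most one of $x,y,z$, so it fails to divide at least $d$ elements of $C_{N,d}$.

We select elements one at a time, each strictly enlarging the set $\Sigma\subseteq\mathbb Z/d\mathbb Z$ of subset sums. Suppose $\Sigma$ is not yet everything. Then fewer than $d$ elements have been selected. The stabilizer of $\Sigma$ is a proper subgroup, so it lies in $\ell\mathbb Z/d\mathbb Z$ for some prime $\ell\mid d$. Some unselected element is not divisible by $\ell$, and selecting it enlarges $\Sigma$. ∎

## 4. Three primes suffice

A *down-set* is a subset of $\mathbb Z_{\ge0}^3$ closed under decreasing coordinates. For a finite down-set $D$, put $\sigma(D)=\sum_{(i,j,k)\in D}x^iy^jz^k$.

**Proposition 5.** *There are a power $Z>1$ of $z$ and a real number $\gamma>0$ such that, for all large $m$, every integer in $[\gamma Z^m,(\gamma+\frac12)Z^m]$ equals $\sigma(D)$ for some finite down-set $D$.*

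*Proof.* Put $f=\varphi(y)$, $s=fy$, $X=x^s$, $Z=z^s$ and $R=Z^2+1$.

*A short progression.* The numbers $g_l=x^{f(y-l)}z^{fl}$, for $1\le l<y$, are all congruent to $1$ modulo $y$. For $n\ge1$ let
$$G=\{g_lx^{n-j}y^j:1\le l<y,\ 0\le j<n\}\subset W_{n+s}.$$
The subset sums of the $g_l$ cover all residues modulo $y$. Treating $j=0,\dots,n-1$ in turn, we see that the subset sums of $G$ cover all residues modulo $y^n$. The sum of all elements of $G$ is at most $Cy^n$, where $C=x\sum_l g_l$ does not depend on $n$.

For each integer $\rho\in[0,y^n)$, choose a subset sum $\rho+\chi(\rho)y^n$ with $\chi(\rho)\in\{0,\dots,C\}$. By van der Waerden's theorem, we can fix $n$ so large that $\chi$ is constant on an arithmetic progression of length $2R+1$. Thus there are integers $u\ge0$ and $d\ge1$ such that $u+hd$ is a subset sum of $yG$ for every integer $|h|\le R$.

*A long progression.* Let $N=n+s+1+ms$. The sets $X^iZ^{m-i}yG$, for $0\le i\le m$, lie in $W_N$. They are pairwise disjoint, because the $z$-exponents in $G$ lie in $[0,s)$. Put $H_m=\sum_{i=0}^mX^iZ^{m-i}$. By Lemma 3, the subset sums of their union include $uH_m+hd$ for all $|h|\le Z^m$.

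*An interval.* All $y$-exponents in this union lie in $[1,n]$. So for large $m$ the union is disjoint from $C_{N,d}$. By Lemma 4, every integer within $dZ^m-3dy^Nz^d$ of $uH_m$ is then a subset sum of $W_N$. Here $y^N=o(Z^m)$ as $m\to\infty$.

The triples of degree less than $N$, together with any set of triples of degree $N$, form a down-set. So every integer within $(d-o(1))Z^m$ of $B_N+uH_m$ is a value of $\sigma$. By (2), $(B_N+uH_m)/Z^m$ has a positive limit, which we take as $\gamma$. ∎

### Proof of Theorem A

Order the bases so that $a<b<c$. If $\alpha=e/v$ with $e,v$ positive integers, raising every element of $S$ to the $v$-th power turns an example for $e$ into one for $\alpha$. So assume $\alpha=e$. Write $[r]_x=(x^r-1)/(x-1)$.

Factor $z-1=d_1d_2$, where every prime divisor of $d_1$ divides $y$ and $\gcd(d_2,y)=1$. Since $x$ is coprime to $d_1(x-1)$, there is $r\ge1$ with $d_1\mid[r]_x$. Since $y$ is coprime to $x^rd_2(y-1)$, there is $M_0\ge1$ such that $x^rd_2\mid[M]_y$ for all positive multiples $M$ of $M_0$. For these $M$,
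$$T_M=\frac{[r]_x[M]_y}{x^r(z-1)}$$
is a positive integer smaller than $y^M$.

We have $\log T_M=M\log y+\text{const}+o(1)$, and $M_0\log y/\log Z$ is irrational. By the density of irrational rotations, $T_M\in[\gamma Z^m,(\gamma+\frac12)Z^m]$ for some arbitrarily large $M$ and $m$ with $M_0\mid M$. Proposition 5 gives such an $M$ and a finite down-set $D$ with $\sigma(D)=T_M$.

Every $(i,j,k)\in D$ has $y^j\le T_M<y^M$, so $j<M$. Hence
$$\Delta=\{(i,j,k):i<r,\ j<M,\ k\ge 0\}\ \sqcup\ \big((r,0,0)+D\big)$$
is a down-set containing the origin. Its complement has finitely many minimal elements. Let $A$ consist of the corresponding numbers $a^ib^jc^k$, so that $1\notin A$.

No element of $A$ divides $\mathbf n$ exactly when $\mathbf v\in\Delta$. The first part of $\Delta$ has probability $(1-a^{r\alpha})(1-b^{M\alpha})$. So (1) and (3) give an identity between finite sums, which at $\alpha=e$ reads
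$$K_e(A)=(1-x^r)(1-y^M)+\kappa x^r\sigma(D).$$
The right side equals
$$(x-1)(y-1)\big([r]_x[M]_y-(z-1)x^rT_M\big)=0.$$
Lemma 1(b) completes the proof. ∎

The next lemma is Hong's two-prime theorem [7]. We include a proof that covers rational exponents.

**Lemma 6.** *For rational $\alpha>0$, every $\alpha$-singular number has at least three distinct prime divisors.*

*Proof.* By Lemma 1(a), it suffices to show that $K_\alpha(A)\neq0$ when $A$ consists of numbers $p_1^ip_2^j>1$, with $p_1,p_2$ distinct primes. This is clear if $A=\emptyset$. Otherwise put $g=\gcd(A)$.

If $g>1$, then $K_\alpha(A)=1+g^\alpha\xi$ with $\xi$ an algebraic integer. This is nonzero, since $g^{-\alpha}$ is not an algebraic integer.

If $g=1$, then $A$ contains a power of $p_1$ and a power of $p_2$. The set $F$ of numbers $p_1^ip_2^j$ divisible by no element of $A$ is therefore finite, and it contains $1$. By (1),
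$$K_\alpha(A)=(1-p_1^\alpha)(1-p_2^\alpha)\sum_{m\in F}m^\alpha>0.\qquad∎$$

### Proof of Corollary B

(1) The proof of Theorem A gives an $\alpha$-singular number composed of the three primes. Its least $\alpha$-singular divisor is primitive, and by Lemma 6 it is divisible by all three.

(2) List the exponents as $\alpha_1,\dots,\alpha_t$, each repeated as often as desired. Take $S_i$ and $n_i$ for $\alpha_i$ as constructed above, so that $S_i$ consists of divisors of $n_i$ and contains $1$ and $n_i$. Then $S=\bigcup_i n_1\cdots n_{i-1}S_i$ is gcd-closed. The quotient set of Lemma 1(a) at $n_1\cdots n_i\in S$ has the same multiples as the quotient set at $n_i\in S_i$. Hence $\Psi_{S,\alpha_i}(n_1\cdots n_i)=0$ for each $i$. ∎

## 5. Polynomial size: proof of Theorem C

We apply Lemma 2 three times. The first application gives values of $K_e$ with small gaps, the second gives an arithmetic progression of values around zero, and the third gives the value zero. A pigeonhole argument replaces van der Waerden's theorem.

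Fix ten distinct primes not dividing $q$: a prime $p$ and three triples. Let $Q$ be $q$ times their product. Implied constants depend only on $Q$. Write $K=K_e$. In Step $\nu$, for $\nu=1,2,3$, the symbols $x,y,z,\kappa,W_N,B_N$ refer to the $\nu$-th triple. We always have $\log z=O(e)$ and $1\le|\kappa|\le z^3$.

### Step 0. Values of either sign and any large size

Put $\beta=1+2eQ$, $\beta'=\beta+Q$ and $\theta=\beta'/\beta$. The integers $\beta,\beta',Q$ are pairwise coprime, and
$$1+\frac1{2e+1}\le\theta<1+\frac1{2e}.$$
In particular $\theta^e<2$. Put
$$h_0=\lceil\log\beta/\log\theta\rceil=O(e\log 2e),\qquad C_0=(p\beta^{h_0})^e,$$
so that $\log C_0=O(e^3)$.

*Claim.* For every real $\rho$ with $|\rho|\ge C_0$, there is a set $A=\{t\}$ or $A=\{t,p\}$ with
$$\tfrac13\le K(A)/\rho\le1,\qquad t=\beta^j(\beta')^i,\quad j\ge0,\quad 0\le i\le h_0,\quad t^e\le|\rho|.$$

Define $\eta>0$ by $\eta^e=|\rho|$ if $\rho<0$, and by $\eta^e=\rho/(p^e-1)$ if $\rho>0$. Then $h=\lfloor\log_\beta\eta\rfloor\ge h_0$. Take the largest $i$ with $t=\beta^h\theta^i\le\eta$. Then $0\le i<h_0$ and $t^e>\eta^e/2$. As $\eta\ge6$, we get $\eta^e/3\le t^e-1\le\eta^e$. The claim follows from
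$$K(\{t\})=-(t^e-1),\qquad K(\{t,p\})=(t^e-1)(p^e-1).$$

### Step 1. Values with small gaps

Let $n=C_1e^2$, where the positive integer $C_1$ will be fixed in Step 2. Until then, implied constants do not depend on $C_1$. Put
$$X=(3/2)^{n^2/2},\qquad G=z^{n+5}C_0,$$
so that $\log G=O(ne)$.

Given a real $T$ with $|T|\le X$, start with the remainder $\rho=T/\kappa-B_n$, and run through the elements $w\in W_n$.

- If $|\rho|\ge z^nC_0$, obtain $A_w$ by applying Step 0 to $\rho/w$, and replace $\rho$ by $\rho-wK(A_w)$. This multiplies $|\rho|$ by at most $2/3$.
- Otherwise take $A_w=\{1\}$ and leave $\rho$ unchanged.

Initially $|\rho|\le X+B_n$, and $|W_n|\ge n^2/2$. So the final remainder satisfies
$$|\rho|\le\max(z^nC_0,\,1+B_n)\le z^{n+2}C_0.$$
Lemma 2 gives a set $A$ with $|K(A)-T|\le G$.

Let $\mathcal V\subset\mathbb Z$ be the set of values $K(A)$ obtained in this way. We have shown:
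$$\text{every real number in $[-X,X]$ is within $G$ of }\mathcal V.\tag{4}$$

### Step 2. A progression around zero

Let $R$ be the $4e$-th power of the largest prime in the third triple. Let $r=O(e)$ be the least integer with $2^{r-1}>R$. Choose distinct $w_0,\dots,w_r\in W_r$, and define the integers
$$P=(xyz)^rG,\qquad \lambda_j=2^jP/w_j\quad(0\le j<r),\qquad H=(12G)^r,\qquad Y=\lfloor\sqrt X\rfloor.$$
We require
$$Y\ge2^rPH+(r+1)z^{r+2}.\tag{5}$$
The logarithm of the right side is $O(ne^2)=O(n^2/C_1)$, while $\log Y\ge n^2/10-1$. We can therefore fix $C_1$, depending only on $Q$, so that (5) holds for every $e$.

By (4), the set $\mathcal V'=\mathcal V\cap[0,Y)$ has at least $\lfloor Y/(2G+1)\rfloor\ge Y/(6G)$ elements. Consider the following translates of its $r$-th Cartesian power:
$$(\mathcal V')^r+h(\lambda_0,\dots,\lambda_{r-1}),\qquad h=0,1,\dots,H.$$
By (5) they lie in $[0,2Y)^r$. Their sizes add up to more than $(2Y)^r$, so two of them meet. Hence there are an integer $\delta\in[1,H]$ and integers $v_j$ with
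$$v_j,\ v_j+\delta\lambda_j\in\mathcal V'\qquad(0\le j<r).$$

Choose $v_j^*\in\{v_j,v_j+\delta\lambda_j\}$ freely. Since $w_j\lambda_j=2^jP$, the sums $B_r+\sum_{j<r}w_jv_j^*$ form an arithmetic progression with $2^r$ terms and difference $\delta P$. Let $\tau$ be a middle term. By (2) and (5),
$$0\le\tau\le(r+1)z^{r+2}Y\le X.$$
By (4), there is $v_r\in\mathcal V$ with $|\tau+w_rv_r|\le w_rG\le P$.

Apply Lemma 2, using sets from Step 1 with values $v_0^*,\dots,v_{r-1}^*,v_r$ at $w_0,\dots,w_r$, and $\{1\}$ elsewhere. Put $u=\kappa(\tau+w_rv_r)$ and $d=|\kappa|\delta P$. We obtain sets realizing all the values
$$u+hd\quad(|h|\le R),\qquad\text{where }|u|\le d\text{ and }\log d=O(e^4).\tag{6}$$

### Step 3. The value zero

Now $R=z^4$. Let $q'$ be $q$ times the primes of the third triple. With $\ell$ denoting primes, put
$$m_0=\prod_{\ell\mid q'}\ell^{\operatorname{ord}_\ell(e)+2}=O(e),\qquad D=ydm_0.$$
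Then $\log D=O(e^4)$. Since $\log(z/y)$ is a fixed positive multiple of $e$, we can choose $N=O(e^5)$ with
$$N\ge m_0+4e+2,\qquad (3m_0+4e)\,y^Nz^{m_0}D^{4e^2}\le z^N.\tag{7}$$

We use three disjoint parts of $W_N$:

- (i) the elements $yx^iz^{N-1-i}$, for $0\le i<N$;
- (ii) the set $C_{N,m_0}$;
- (iii) $\omega_1=x^N$, $\omega_2=y^N$, and $\omega_j=x^{m_0+j}y^{N-m_0-j}$ for $3\le j\le4e$.

Put $J=\sum_{i<N}x^iz^{N-1-i}\le z^N$. By Lemma 4, choose $C'\subseteq C_{N,m_0}$ such that
$$F:=B_N+yuJ+\sum_{w\in C'}w\equiv0\pmod{m_0}.$$

*Claim.* There are positive integers $t_1\mid t_2\mid\dots\mid t_{4e}$, all coprime to $q'$ and at most $D^{4e}$, such that
$$F':=F+\sum_{j=1}^{4e}\omega_j(1-t_j^e)\equiv0\pmod D.\tag{8}$$

For each prime power $\ell^k\,\|\,D$, we first solve (8) modulo $\ell^k$ in nonzero $\ell$-adic integers $t_{\ell,j}$ whose valuations are nondecreasing in $j$.

Suppose $\ell\nmid q'$. By (W), there are positive integers $\xi_j$ with $\sum\xi_j^e\equiv F+\sum\omega_j\pmod{\ell^k}$. Order them by their $\ell$-adic valuations. Each $\omega_j^{1/e}$ is an integer coprime to $\ell$, so we may take $t_{\ell,j}=\xi_j/\omega_j^{1/e}$.

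Suppose $\ell\mid q'$. Then $\omega_j$ is an $\ell$-adic unit for some $j\in\{1,2\}$. The $\ell$-adic logarithm and exponential show that the $e$-th power map sends $1+\ell^2\mathbb Z_\ell$ onto $1+\ell^{\operatorname{ord}_\ell(e)+2}\mathbb Z_\ell$. Since $m_0\mid F$, there is a unit $t_{\ell,j}$ with $t_{\ell,j}^e=1+F/\omega_j$. Take all the other $t_{\ell,i}$ equal to $1$.

Put $t_{\ell,0}=1$. By the Chinese remainder theorem, choose $s_j\in[1,D]$ with $s_j\equiv t_{\ell,j}/t_{\ell,j-1}\pmod{\ell^k}$ for every $\ell^k\,\|\,D$. Then $t_j=s_1\cdots s_j$ satisfies (8). It is coprime to $q'$ because every prime divisor of $q'$ divides $D$. This proves the claim.

Now $h=-F'/(yd)$ is an integer. By (2), (7) and $|u|\le d$,
$$|h|\le z^{N+2}+z^N+z^N\le2z^{N+2}.$$
Lemma 3 gives $h=\sum_{i<N}h_ix^iz^{N-1-i}$ with $|h_i|\le z^2+2z^3\le R$. Apply Lemma 2 with the following sets $A_w$:

- at $w=yx^iz^{N-1-i}$, a set from (6) with value $u+h_id$;
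- at $w\in C'$, the empty set;
- at $w=\omega_j$, the set $\{t_j\}$;
- elsewhere, the set $\{1\}$.

The resulting set $A$ consists of integers greater than $1$ and coprime to $q$, and
$$K(A)=\kappa(F'+ydh)=0.$$

### Step 4. Counting

The numbers $p,\beta,\beta'$ and the nine primes of the triples are pairwise coprime, and the $t_j$ form a divisor chain. Hence every element of $\mathcal L(A)$ has the form $\operatorname{lcm}(\pi,t)$. Here $t\in\{1,t_1,\dots,t_{4e}\}$, and $\pi$ is a product of powers of those twelve numbers, with exponents bounded as follows.

| Bases | Bound on each exponent | Number of choices |
|---|---|---|
| $p$ | $1$ | $2$ |
| $\beta$ | $e^{-1}\log_\beta(X+B_n)$, from Step 1 | $O(e^3)$ |
| $\beta'$ | $h_0$ | $O(e^2)$ |
| first triple | $n+1$ | $O(e^6)$ |
| second triple | $r+1$ | $O(e^3)$ |
| third triple | $N+1$ | $O(e^{15})$ |

Including the $O(e)$ choices of $t$, we get $|\mathcal L(A)|=O(e^{30})$. Lemma 1(b) gives a singular gcd-closed set of this size, consisting of divisors of $n_*=\operatorname{lcm}(A)$. Adjoining $pn_*,p^2n_*,\dots$ preserves gcd-closedness, coprimality to $q$, and the value $\Psi_{S,e}(n_*)=0$. So every larger size occurs. ∎

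## 6. Semilattices: proof of Theorem D

Write $S=\{n_z:z\in L\}$ for a gcd-closed realization of $L$. For fixed $x\in L$ put $c_z=\mu_L(z,x)$, so that
$$\Psi_{S,\alpha}(n_x)=\sum_{z\in Z_x}c_zn_z^{-\alpha}.$$

**Suppose $L$ is not mixed.** The coefficients at the minimal elements of $Z_x$ have a common sign $\varepsilon$. The value $n_0=\min_{z\in Z_x}n_z$ is attained at a minimal element, and every nonminimal $z\in Z_x$ has $n_z\ge2n_0$. Therefore
$$\varepsilon\Psi_{S,\alpha}(n_x)\ge n_0^{-\alpha}\big(1-(M(L)-1)2^{-\alpha}\big)>0$$
whenever $2^\alpha\ge M(L)$. This holds for every $x$, so $[S]_\alpha$ is nonsingular.

**Suppose $L$ is mixed.** Let $u,v$ be minimal in $Z_x$ with $c_uc_v<0$. Both differ from $x$, so $\sum_{z\ge u}c_z=\sum_{z\ge v}c_z=0$. If every other element of $Z_x$ lay above both $u$ and $v$, we would get $c_u=c_v$, which is false.

So we can choose $w$ minimal among the elements of $Z_x\setminus\{u,v\}$ that do not lie above both. By symmetry, assume $w\not\ge v$. The order ideal $I$ generated by $u,v,w$ then meets $Z_x$ exactly in $\{u,v,w\}$.

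As in [8], realize $L$ by $n_z=\prod_{y\le z}p_y$, with distinct odd primes $p_y$. Fix $p_y$ for $y\in I\setminus\{u,v,w\}$. For some positive constants $C,C'$,
$$\frac{n_v}{n_u}=C\frac{p_v}{p_u},\qquad 
\frac{n_w}{n_u}=\begin{cases}C'p_w&\text{if }w>u,\\ C'p_w/p_u&\text{otherwise.}\end{cases}$$

Let $0<\alpha_1<\alpha_2$. Choose $\rho>1$ with $|c_w|\rho^{-\alpha_1}<|c_u|$. If $w>u$, do this by fixing a large $p_w$ and taking $\rho=C'p_w$.

Given any $\lambda>0$, let $p_u\to\infty$. By the prime number theorem, we can choose the remaining primes indexed by $I$, all distinct, so that $n_v/n_u\to\lambda$ and $n_w/n_u\to\rho$. Choose the primes indexed outside $I$ so large that $n_z/n_u\to\infty$ for $z\notin I$. Then, for each $\alpha>0$,
$$n_u^\alpha\Psi_{S,\alpha}(n_x)\longrightarrow F_\lambda(\alpha):=c_u+c_v\lambda^{-\alpha}+c_w\rho^{-\alpha}.$$

For $\alpha\in[\alpha_1,\alpha_2]$, the function $\lambda\mapsto F_\lambda(\alpha)$ is strictly monotone, in a direction independent of $\alpha$. By the choice of $\rho$, it has a unique zero $\Lambda(\alpha)$.

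The function $\Lambda$ is not constant on $[\alpha_1,\alpha_2]$. Otherwise some $F_\lambda$ would vanish identically there. This contradicts the linear independence of distinct exponentials, because $\rho\neq1$ and all three coefficients are nonzero.

Choose $\alpha',\alpha''\in[\alpha_1,\alpha_2]$ and $\lambda$ with $\Lambda(\alpha')<\lambda<\Lambda(\alpha'')$. Then $F_\lambda(\alpha')$ and $F_\lambda(\alpha'')$ have opposite signs. For a suitable $S$, so do $\Psi_{S,\alpha'}(n_x)$ and $\Psi_{S,\alpha''}(n_x)$. By continuity, $E(L)$ meets $[\alpha_1,\alpha_2]$. ∎

**Example.** Add to the cube one element comparable only with its top and bottom. This is the lattice $9_J$ of [9]. The Möbius value to the top is $0$ at the bottom, $+1$ at the three atoms of the cube, and $-1$ at the new element. So this nine-element lattice is mixed, and its singular exponents are dense in $(0,\infty)$.
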